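# Decremental matching with optimal dependence on the accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain an explicit (1−ε)-approximate maximum-weight matching of a bipartite graph under adaptive edge deletions in total time m^{1+o(1)}/ε. The exponent of 1/ε is optimal under the OMv conjecture. The best previous bound, even without weights, was m^{1+o(1)}/ε². As a consequence, an exact maximum bipartite matching can be maintained in n^{1+o(1)} amortized time per deletion. For general weighted graphs we obtain total time Õ(m/ε³), improving on Õ(m/ε²⁰ + n/ε⁴¹) and Õ(m/ε⁸ + n/ε⁴⁷).

## 1. Introduction

A graph G starts with n vertices and m edges, with integer weights w(e) ∈ [1, m^{O(1)}]. An adversary deletes the edges one at a time. After each deletion we must hold, explicitly, an integral matching of weight at least (1−ε)OPT(G), where OPT(G) is the current maximum matching weight.

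To our knowledge, the previous total running times are as follows.

| Graphs | Object maintained | Total time | Source |
|---|---|---|---|
| bipartite | unweighted matching | Õ(m/ε⁴) | [BGS20] |
| bipartite | unweighted matching | Õ(m/ε³), m^{1+o(1)}/ε² | [JJST22], with rounding from [BKSW24] |
| bipartite | weighted fractional matching | Õ(m/ε³), m^{1+o(1)}/ε² | [BKS23], [CST25] |
| bipartite | the value only | m^{1+o(1)}/ε | [vdB+24] |
| general | unweighted matching | m^{1+o(1)}/ε¹⁷ | [CST25], improving [ABD22] |
| general | weighted matching | Õ(m/ε²⁰ + n/ε⁴¹) | [CST25], [BCD+25] |
| general | weighted matching | Õ(m/ε⁸ + n/ε⁴⁷) | [Che26] |

Jambulapati, Jin, Sidford and Tian [JJST22] recompute a regularized fractional matching whenever it loses an ε fraction of its value. Chen, Sidford and Tu [CST25] proved that any such scheme needs Ω(1/ε²) recomputations. We get past this barrier.

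Both of our algorithms are Las Vegas. Their output is always correct, and their time bounds hold with high probability, even if the adversary sees all past random bits.

**Theorem 1.** In a bipartite graph under edge deletions, an explicit (1−ε)-approximate maximum-weight matching can be maintained in total time m^{1+o(1)}/ε, for every ε ∈ (0,1).

Taking unit weights and ε = 1/n gives an exact algorithm.

**Corollary.** An explicit maximum-cardinality matching of a bipartite graph can be maintained under edge deletions in total time n·m^{1+o(1)}.

For comparison, an augmenting-path search costs O(m) per deletion, and the fully dynamic algorithm of [vdBKZ26] costs O(OPT²) per update.

Under the OMv conjecture [HKNS15], maintaining even the exact matching size under deletions takes total time n^{3−o(1)} ([Dah16]; see also [vdB+24]). So the corollary is optimal for dense graphs, up to n^{o(1)}. For the same reason, the bound in Theorem 1 cannot be improved to m^{1+o(1)}/ε^{1−c} for any constant c > 0.

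**Theorem 2.**

(a) In a general graph under edge deletions, an explicit (1−ε)-approximate maximum-weight matching can be maintained in total time Õ(m/ε³).

(b) Given a static almost-linear-time algorithm for maximum-cardinality matching in general graphs, the total time for unit weights is m^{1+o(1)}/ε².

The preprint [OAI26] reports the static algorithm needed in (b). Nothing else in this paper depends on that preprint.

**Ideas and credit.** We reduce both theorems to repairing a matching after k deletions, in time proportional to k (Section 3). This is a multiscale version of the periodic rebuilding of [GP13].

For Theorem 1 we track a barrier-regularized *dual* solution, using the min-ratio cut method of [vdB+24]. This does not give us a fractional matching. It gives 1% estimates of the entries of some near-optimal fractional matching, which are far too coarse to round when ε is small. We show that the estimates nevertheless suffice to sample (k/ε)·m^{o(1)} edges that contain a repair. Cut-based sampling of fractional matchings goes back to [GKK09]. Li [Li26] combines the same data structure with directed sparsification in a static setting.

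For Theorem 2 we use Clarkson's reweighting [Cla95], which Assadi [Ass24] applied to streaming matching. The new point is that one set of sampling weights serves many repairs at all scales. Progress is measured against a matching chosen in hindsight.

## 2. Conventions and cited tools

We use a word RAM with O(log m)-bit words. Let d_v be the initial degree of v. We assume d_v ≥ 1, so n ≤ 2m. Since OPT is a polynomially bounded integer, we may assume ε ≥ m^{−O(1)}.

Put ℓ = ⌊log₂ m⌋ + 1, and let δ be the largest power of two with δ ≤ ε/(26ℓ).

A vector applied to a set denotes the sum of its entries on that set. For a fractional matching x, we write x(v) for the load at v and w(x) = Σ_e w(e)x_e. The set of edges with exactly one end in S is ∂S.

**Fact A** ([CKL+22], [vdB+23], [BNW22]). In a bipartite graph with h ≤ m edges and integer weights at most m^{O(1)}, a maximum-weight matching and an optimal integral dual solution can be computed in time h·m^{o(1)}.

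**Fact B** (decremental thresholded min-cost flow [vdB+24]). Given a threshold τ and a bipartite graph under deletions, one can report after every deletion whether OPT(G) ≥ τ. The algorithm is deterministic and takes total time m^{1+o(1)}.

**Fact C** ([vdB+24, Definition 5.2 and Theorem 5.4]; restated in [Li26]). Consider an undirected graph of size Õ(m) with capacities c_a ∈ [m^{−O(1)}, m^{O(1)}], a node vector g summing to zero, node potentials π, and a parameter Δ > 0. For some α = m^{o(1)} independent of Δ, there is a deterministic data structure with the following properties.

- It supports inserting or deleting an edge, moving an amount of g from one node to another, and reading a potential.
- It exposes numbers γ ≤ 0 and β such that, for an implicit node set C,

  $$g(C)=\gamma,\qquad c(\partial C)\le\beta,\qquad \frac{\gamma}{\beta}\le\frac1\alpha\min_S\frac{g(S)}{c(\partial S)}.$$

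- For 0 < η ≤ 1/β, the operation Toggle(η) adds η to π on C. It returns a set that includes every edge a = uv for which c_a(π_u − π_v) has changed by at least Δ since a was last inserted or returned.

Each operation takes amortized time m^{o(1)}. In total, t toggles return at most t·m^{o(1)}/Δ edges. (The source normalizes capacities to be at least 1, which is a rescaling.)

A graph X without isolated vertices is a *φ-expander* if |∂S| ≥ φ·min(vol S, vol(V(X)∖S)) for all S, where vol is the sum of degrees in X.

**Fact D** ([BBG+22, Theorem 4.3], with [CGL+20] and [SW19]). Consider a graph with at most m edges undergoing m^{O(1)} insertions and deletions. For some φ = m^{−o(1)}, one can deterministically maintain a partition of its edges into φ-expanders, with each vertex in O(log² m) of them. The amortized update time is m^{o(1)}.

We recall the construction, since we need the per-vertex bound. The static algorithm of [CGL+20] finds vertex-disjoint expanders containing half the edges. Recursing on the other half puts each vertex in O(log m) expanders. Inserted edges are kept in O(log m) buckets, which are merged as in a binary counter and decomposed afresh when merged. A deletion triggers expander pruning [SW19], which evicts amortized O(1/φ) edges. These edges are reinserted, and insertions cause no pruning.

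## 3. Phases and repairs

Both algorithms run in *phases*. A phase starts with an integer F ≥ OPT(G) and a matching M₀ of weight at least (1−2δ)F. It may end only when OPT(G) < (1−δ)F. The next phase then starts on the current graph, with a parameter at most (1−δ)F. We stop when F = 0. Hence there are Õ(1/δ) phases.

After the t-th deletion of a phase, we build a matching M_t. Let k be the largest power of two dividing t, and put

$$M=M_{t-k},\qquad \theta=\delta F/k.$$

Call an edge *heavy* if w(e) ≥ θ, and *light* otherwise. Let M⁺ and M⁻ be the heavy and light parts of M. At most k edges of M have been deleted. Every matching of heavy edges in this phase has at most F/θ = k/δ edges.

Let pen(v) < θ be the weight of the edge of M⁻ at v, or 0 if there is none. Define

$$w'(uv)=w(uv)-\operatorname{pen}(u)-\operatorname{pen}(v).$$

A **repair** (of scale k) is a matching P of heavy edges of the current graph such that

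$$w'(P)\ge w(M^+)-23\delta F. \tag{1}$$

Given a repair P, let M_t consist of P and the surviving edges of M⁻ that share no vertex with P.

**Lemma 1.** We have w(M_t) ≥ (1−ε)OPT(G). Over all phases, at most m/k repairs of scale k are requested. Apart from starting phases and finding repairs, the total time is Õ(m/δ).

*Proof.* The deleted light edges weigh at most kθ = δF. The light edges displaced by P weigh at most w(P) − w′(P). So

$$w(M_t)\ge w'(P)+w(M^-)-\delta F\ge w(M_{t-k})-24\delta F.$$

The number t has at most ℓ binary digits. Therefore w(M_t) ≥ (1 − 2δ − 24δℓ)F ≥ (1−ε)OPT(G).

A repair of scale k occurs only when k divides t, which gives the count.

We store the matching indexed by vertex and by weight, together with a stack of changes. Passing from M_{t−k} to M_t changes O(k/δ) edges. We recover M_{t−k} from M_{t−1} by undoing the top log₂ k repairs on the stack. Each repair is undone at most once. Summing over the ℓ scales gives the time bound. ∎

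## 4. Bipartite graphs

Let the sides be L and R. At the start of a phase, use Fact A to compute F = OPT(G), an optimal matching M₀, and an optimal dual p. Thus p ≥ 0, Σ_v p_v = F, and

$$\sigma_{uv}:=p_u+p_v-w(uv)\ge0$$

for every edge present at the start of the phase.

Each deletion is first passed to Fact B, and the phase ends as soon as OPT(G) < (1−δ)F. So throughout this section OPT(G) ≥ (1−δ)F.

### 4.1 Estimating a fractional matching

The *class* of an edge e is the least j ∈ {0,…,ℓ−1} with w(e) ≥ δF/2^j, or ℓ if there is no such j. At scale k = 2^i, the heavy edges are those of class at most i.

We build a network with a root r and nodes v₀,…,v_ℓ for every vertex v. Write v_{ℓ+1} = r. The node v_j has a variable y_{v,j}, and y_{v,ℓ+1} = 0. Put m′ = m + 2m(ℓ+1), so m′ ≥ 5m. Choose a power of two λ with

$$m'\le\lambda\delta F\le 2m'.$$

Each arc a has a *slack* s_a and a *multiplicity* n_a.

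- An edge e = uv of class j, with u ∈ L, gives an arc u_j → v_j. Its slack is s_e = y_{u,j} + y_{v,j} − λw(e), and its multiplicity is 1.
- For each v and 0 ≤ j ≤ ℓ there is a *chain arc* (v,j). It goes from v_j to v_{j+1} if v ∈ L, and in the opposite direction if v ∈ R. Its slack is y_{v,j} − y_{v,j+1}, and its multiplicity is d_v.

The multiplicities sum to at most m′. The chain arcs will measure the heavy load of v at each scale. Their multiplicity lets us pay for scanning the edges of v when that load changes substantially.

**Lemma 2.** In deterministic time m^{1+o(1)} per phase, we can explicitly maintain numbers c_a ∈ [m^{−O(1)}, m^{O(1)}] with the following property. Initially and after each deletion, there are a vector y with positive slacks and a vector x on the arcs such that:

1. |x_a − c_a| ≤ c_a/100 for every arc a.
2. x_{(v,j)} = 1 − Σ{x_e : e ∋ v has class at most j}. In particular, x restricted to the edges is a fractional matching.
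3. x_a s_a ≤ 3n_a for every arc a, and w(x) ≥ (1−4δ)F.

Moreover, c_a changes only in operations called *refreshes* of a, and there are m^{1+o(1)} refreshes per phase. Moving c_{(v,j)} from below 0.8 to above 0.9, or back, takes at least d_v refreshes of that arc.

*Proof.* **Setup.** Let f(s) = 1/s − ln s and ψ(s) = −f′(s) = 1/s + 1/s². We decrease

$$\Psi=\sum_v y_{v,0}+\sum_a n_a f(s_a).$$

Represent y by potentials π, where π(v_j) − π(r) equals y_{v,j} for v ∈ L and −y_{v,j} for v ∈ R. Every slack then equals π(tail) − π(head) minus a constant.

Define a node vector b by b(v₀) = 1 for v ∈ L, b(v₀) = −1 for v ∈ R, b(r) = |R| − |L|, and b = 0 elsewhere. Then Σ_v y_{v,0} = ⟨b,π⟩.

Start from y_{v,j} = λp_v + ℓ + 1 − j. All slacks are at least 1, so initially Ψ ≤ λF + 2m′.

Let Δ be the largest power of two with Δ ≤ 1/(1000α). To *refresh* an arc a, we read its current slack s̄_a and reinsert it in the structure of Fact C. Its new capacity is a number of O(log m) bits with

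$$n_a\psi(\bar s_a)\le c_a\le(1+\Delta)\,n_a\psi(\bar s_a).$$

At every node z we maintain g(z) = b(z) − c(arcs out of z) + c(arcs into z).

Initially we refresh all arcs. A deletion removes the corresponding arc. After either event we run the following loop.

> While γ < −10Δβ: call Toggle(η), where η is the largest power of two with η ≤ Δ/β, and refresh every returned arc.

**One step.** Before a toggle, c_a|s_a − s̄_a| ≤ Δ for every arc. The toggle changes only slacks of arcs in ∂C, and for those c_aη ≤ βη ≤ Δ. View the toggle as a continuous motion. Since c_a ≥ n_a/s̄_a, throughout the motion

$$|s_a-\bar s_a|\le 2\Delta\,\bar s_a/n_a. \tag{2}$$

Thus the slacks stay positive, and |n_aψ(s_a) − c_a| ≤ 5Δc_a. The derivative of Ψ along the motion is therefore at most g(C) + 5Δ·c(∂C) ≤ −5Δβ. Since η ≥ Δ/(2β), the step decreases Ψ by at least 2Δ².

**Number of steps.** Let Y be the largest value of Σ_v y_{v,0} so far. Every slack so far has been at most Y. Hence a deletion raises Ψ by at most ln Y, and each remaining arc contributes at least 1/s_a − n_a ln Y to Ψ. After T steps,

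$$\sum_v y_{v,0}+\sum_a\frac1{s_a}+2\Delta^2T\le\lambda F+2m'+m'\ln Y. \tag{3}$$

Apply (3) at the moment when Y is attained. Since λF ≤ 2m′/δ, it gives Y ≤ m^{O(1)}.

By weak duality, Σ_v y_{v,0} ≥ λ·OPT(G) ≥ λF − 2m′. So (3) also gives

$$\sum_a 1/s_a+2\Delta^2T=O(m'\log m).$$

Thus all slacks and capacities lie in [m^{−O(1)}, m^{O(1)}], and T = m^{1+o(1)}. Fact C now bounds the number of refreshes and the time. Every step has β < |γ|/(10Δ) ≤ m^{O(1)}, so the step sizes and potentials have O(log m) bits.

By (2), fewer than d_v refreshes of (v,j) multiply its stored slack by a factor in [1−2Δ, e^{2Δ}]. They therefore change c_{(v,j)} by a factor smaller than 9/8. This proves the last assertion of the lemma.

**When the loop stops.** Now γ/β ≥ −10Δ. By Fact C, and by taking complements, |g(S)| ≤ c(∂S)/100 for every node set S. By the max-flow min-cut theorem, there is a signed flow ξ with net outflow g and |ξ_a| ≤ c_a/100. Then x = c + ξ has net outflow b. This proves items 1 and 2, and shows that 0 < x_a ≤ 1.

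The ratio x_a/(n_aψ(s_a)) lies in [0.98, 1.02]. Hence 1/s_a ≤ ψ(s_a) ≤ 1.03, and

$$x_as_a\le1.02\,n_a(1+1/s_a)\le3n_a.$$

Finally, flow conservation gives Σ_a x_a s_a = Σ_v y_{v,0} − λw(x). Therefore w(x) ≥ OPT(G) − 3m′/λ ≥ (1−4δ)F. ∎

The algorithm never computes x. In terms of the fixed dual p, item 3 says

$$\sum_e x_e\sigma_e+\sum_v(1-x(v))\,p_v=F-w(x)\le4\delta F. \tag{4}$$

### 4.2 Sampling that preserves loads exactly

Put ρ = ⌈80ℓ·ln(2m)/φ⌉ = m^{o(1)}, with φ from Fact D. The next lemma explains why coarse estimates suffice.

**Lemma 3.** Let X be a bipartite φ-expander with at most m edges. Let each vertex draw ρ incident edges, independently and uniformly, and let H_X be the set of drawn edges. With probability at least 1 − (2m)^{−7}, the following holds.

For every positive vector x on E(X) with max x ≤ 3·min x, there is a vector x̂ ≥ 0, supported on H_X, with exactly the same load as x at every vertex.

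*Proof.* For a vertex set C, let E₀(C) be the set of edges of X with no end in C. Let E₂(C) be the set of edges with both ends in C. We first show that, with the stated probability,

$$|E_0(C)|\le|E_2(C)|/3\quad\text{for every vertex cover }C\text{ of }H_X. \tag{5}$$

Say that an edge has *type* D, a power of two, if the smaller degree of its ends lies in [D, 2D). There are at most ℓ types.

A *test* consists of a side (L or R), a type D, and a nonempty vertex set S′. Its edges are the type-D edges whose end on the chosen side is in S′ and whose other end is not. The test is *large* if it has at least φD|S′|/(4ℓ) edges.

The sample misses a fixed set J of type-D edges with probability

$$\prod_v\Big(1-\frac{\deg_Jv}{\deg_Xv}\Big)^{\rho}\le\exp\Big(-\frac{\rho|J|}{2D}\Big).$$

For a large test this is at most (2m)^{−10|S′|}. There are at most 2ℓ(2m)^s tests with |S′| = s. So with probability at least 1 − (2m)^{−7}, the sample contains an edge of every large test. Assume that it does.

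Suppose that a vertex cover C of H_X violates (5). The cut between (L∖C) ∪ (R∩C) and its complement in X consists of E₀(C) ∪ E₂(C). Let S be the part of smaller volume. Then

$$|E_0(C)|>|\partial S|/4\ge\varphi\operatorname{vol}(S)/4.$$

Moreover, for one of the two sides, E₀(C) is exactly the set of edges whose end on that side is in S and whose other end is not.

Let D be the most frequent type in E₀(C), and let S′ be the set of vertices of S with degree at least D. Both ends of a type-D edge have degree at least D. So the type-D edges of E₀(C) are exactly the edges of the test given by that side, D and S′. This test is large, because vol(S) ≥ D|S′|. Hence H_X contains an edge that C does not cover, a contradiction. This proves (5).

Now let x be as in the statement. For every vertex cover C of H_X, (5) gives

$$\sum_{v\in C}x(v)=x(E(X))+x(E_2(C))-x(E_0(C))\ge x(E(X)).$$

By max-flow min-cut, H_X supports a vector x̂ ≥ 0 with loads at most x(v) and total mass at least x(E(X)). The loads x(v) on each side sum to x(E(X)), so all of these load constraints are tight. ∎

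### 4.3 The sample

We keep the following structures for each scale k = 2^i, updating them whenever the loop of Lemma 2 stops. Let h_v = 1 − x_{(v,i)} be the load that x places on the heavy edges at v.

A vertex becomes *busy* when c_{(v,i)} < 0.8, and stays busy until c_{(v,i)} > 0.9. By Lemma 2,

$$h_v\ge0.09\ \text{ if }v\text{ is busy},\qquad h_v\le0.21\ \text{ otherwise}.$$

Since Σ_v h_v ≤ 2w(x)/θ ≤ 2k/δ, there are O(k/δ) busy vertices.

- A heavy edge with two busy ends is *inner*. We group the inner edges by class and by ⌊log₂ c_e⌋. This gives O(log² m) groups, and we apply Fact D to each.
- A heavy edge with exactly one busy end u is *outer*. We store it in a set O_u that supports sampling proportionally to c_e in logarithmic time.

A deletion or refresh of an edge causes O(1) updates per scale. A change in the status of v causes O(d_v) updates. By Lemma 2, every such change except the first can be charged to d_v refreshes of (v,i). So these structures cost m^{1+o(1)} per phase.

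The **sample** H consists of H_X for every maintained expander X at this scale, together with ρ independent draws from every nonempty O_u. Each busy vertex lies in O(log⁴ m) expanders. Therefore drawing H takes time (k/δ)·m^{o(1)}.

For a fractional matching z, define the affine function

$$\operatorname{cost}(z)=\sum_e z_e\sigma_e+\sum_v(1-z(v))\,(p_v-\theta)_+ .$$

**Lemma 4.** With probability at least 1/2, H contains a matching Q with cost(Q) ≤ 19δF.

*Proof.* The bipartite matching polytope is integral. So it suffices to find a fractional matching x̂ on H with this cost.

*Inner edges.* Within one expander X, the values x_e differ by a factor less than 3. Take x̂ on X from Lemma 3. All edges of X have the same class, and x̂ has the same loads as x on X. Hence, with all sums over E(X),

$$\sum(\hat x_e-x_e)\sigma_e=\sum(x_e-\hat x_e)w(e)=\frac1\lambda\sum(\hat x_e-x_e)s_e\le\frac{9|E(X)|}{\lambda}.$$

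The last step uses 0 < s_e ≤ 3/min x and Σ x̂_e ≤ 3|E(X)|·min x. Over all expanders, the increase is at most 9m/λ ≤ 2δF.

*Outer edges.* Each draw from O_u adds x(O_u)/ρ ≤ 1/ρ to x̂ on the drawn edge. Set x̂ = 0 on all remaining edges. Every busy vertex v now has load exactly h_v.

For an outer edge, E[x̂_e] ≤ 1.03x_e by item 1 of Lemma 2. So the load at a non-busy vertex is a sum of independent variables in [0, 1/ρ], with mean at most 1/4. By the Chernoff bound, it exceeds 1 with probability at most (e/4)^ρ. By Markov's inequality, with probability at least 3/4,

$$\sum_{\text{outer}}\hat x_e\sigma_e\le4.2\sum_{\text{outer}}x_e\sigma_e.$$

By a union bound, with probability at least 1/2 this inequality holds, Lemma 3 succeeds for every expander, and x̂ is a fractional matching.

*Vertex terms.* Every vertex satisfies 1 − x̂(v) ≤ (4/3)(1 − h_v). Every light edge e at v satisfies σ_e ≥ (p_v − θ)₊. Hence

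$$(1-h_v)(p_v-\theta)_+\le(1-x(v))\,p_v+\sum_{\text{light }e\ni v}x_e\sigma_e.$$

Add the three estimates. Each term on the left of (4) is nonnegative and receives a coefficient of at most 4.2. Thus cost(x̂) ≤ 2δF + 4.2·4δF ≤ 19δF. ∎

### 4.4 The repair

The matching Q may differ from M⁺ everywhere, and switching to it could displace many light edges. We therefore use only a few of its alternating paths.

**Lemma 5.** Let P₀ be the set of surviving edges of M⁺. If Q ⊆ H is a matching with cost(Q) ≤ 19δF, then P₀ ∪ Q contains a repair.

*Proof.* Let A be the set of ends of the deleted edges of M⁺, so |A| ≤ 2k. Each vertex of A is unmatched in P₀. It is therefore either unmatched in Q, or an end of a path in the symmetric difference P₀ △ Q. Obtain P from P₀ by switching along all these paths.

Only the ends of the paths change status. So P covers at most 2k vertices outside V(M⁺). It also misses at most 2k vertices of V(M⁺), and each of these is unmatched in Q. Using p_v ≤ θ + (p_v − θ)₊, we get

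$$p(V(P))\ge p(V(M^+))-2k\theta-\sum_{v\notin V(Q)}(p_v-\theta)_+ .$$

Since σ ≥ 0, including on the edges deleted during this phase, σ(P) ≤ σ(M⁺) + σ(Q). Therefore

$$w(P)=p(V(P))-\sigma(P)\ge w(M^+)-2k\theta-\operatorname{cost}(Q)\ge w(M^+)-21\delta F.$$

The penalty vanishes on V(M⁺), so w′(P) ≥ w(P) − 2kθ. This gives (1). ∎

**Proof of Theorem 1.** To find a repair, draw H and use Fact A to compute a matching of maximum w′-weight in H ∪ P₀. Repeat with fresh randomness until (1) holds.

By Lemmas 4 and 5, each attempt succeeds with probability at least 1/2, conditioned on the entire past. So with high probability every repair takes O(log m) attempts.

An attempt at scale k costs (k/δ)·m^{o(1)}. There are at most m/k repairs at each of the ℓ scales, so all repairs together cost m^{1+o(1)}/δ. The remaining work is m^{1+o(1)} in each of Õ(1/δ) phases. Lemma 1 gives correctness. ∎

## 5. General graphs

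A *certificate* consists of numbers y_v ≥ 0 on the vertices and numbers z_B ≥ 0 on a laminar family of vertex sets B. Its *value* is

$$\sum_v y_v+\sum_B z_B\lfloor|B|/2\rfloor.$$

It *covers* an edge uv if y_u + y_v + Σ_{B∋u,v} z_B is at least the weight of uv. In any matching, the covered edges have total weight at most the value of the certificate.

**Fact E** (Duan and Pettie [DP14]). Given a graph with h ≤ m edges and integer weights in [1, m^{O(1)}], one can compute in time Õ(h/δ) a matching P and a certificate covering all edges. The value of the certificate is at most 1+δ times the weight of P. It involves at most 3|P| vertices, and its numbers have O(log m) bits.

This certificate is the final dual solution of their scaling algorithm, multiplied by 1 + O(δ). In that solution, unmatched vertices have y_v = 0 and every blossom B contains ⌊|B|/2⌋ matched edges. This gives the bound on the number of vertices.

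### 5.1 The algorithm

The first phase has F = w(E), and each new phase replaces F by ⌊(1−δ)F⌋. At the start of a phase, compute M₀ by Fact E. If w(M₀) < (1−2δ)F, then OPT(G) < (1−δ)F, and the phase ends at once. Otherwise give every edge *importance* q_e = 1.

Below, E is the current edge set. To find a repair of scale k, repeat the following *round*.

1. Draw N = ⌈Kkδ^{−2}ℓ⌉ edges of E independently, proportionally to q, where K is a large constant. If N ≥ m, take all of E instead. Let H consist of the heavy edges taken and the surviving edges of M⁺.
2. Apply Fact E to H with weights w′, ignoring edges with w′ ≤ 0. If the resulting matching P satisfies (1), return it.
3. Otherwise scan E to find the set J of heavy edges that the certificate does not cover, with respect to w′. If q(J) ≤ δ·q(E), double q on J. We call this a *doubling round*. If q(J) > δ·q(E), the round is *wasted*.

Importances persist from one repair to the next, across all scales. The phase ends after T = ⌈ℓ/δ⌉ doubling rounds in total.

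### 5.2 Analysis

**Lemma 6.** Consider a request for a repair. Let Z be a matching of the current graph with w(Z) ≥ (1−δ)F. Then there is a matching P° ⊆ M⁺ ∪ Z of surviving heavy edges with w′(P°) ≥ w(M⁺) − 5δF.

*Proof.* Let Z⁺ and Z⁻ be the heavy and light parts of Z. Let Γ be the union of the components of M⁺ △ Z⁺ that contain a deleted edge. There are at most k such components. So the set A of ends of paths in Γ has size at most 2k.

Put P° = M⁺ △ Γ and Z° = Z⁺ △ Γ. Both are matchings, P° contains no deleted edge, and

$$w(P^\circ)+w(Z^\circ)=w(M^+)+w(Z^+).$$

We have V(Z°) ⊆ V(Z⁺) ∪ A. So Z°, together with the edges of Z⁻ that avoid A, is a matching of the graph at the start of the phase. Hence w(Z°) + w(Z⁻) − 2kθ ≤ F. It follows that

$$w(P^\circ)\ge w(M^+)+w(Z)-F-2k\theta\ge w(M^+)-3\delta F.$$

Since V(P°) ⊆ V(M⁺) ∪ A, the penalties on P° total at most 2kθ = 2δF. ∎

**Lemma 7.** After T doubling rounds in a phase, OPT(G) < (1−δ)F.

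*Proof.* Suppose that a matching Z of weight at least (1−δ)F is still present. Then Z was present throughout the phase, so Lemma 6 applies to it in every doubling round.

In such a round P violates (1), and w′(P) ≤ F. So the value of the certificate is at most

$$(1+\delta)\,w'(P)<w(M^+)-22\delta F.$$

Hence the uncovered edges of P° have w′-weight at least 17δF. They lie in J. They also lie in Z, because the surviving edges of M⁺ belong to H and are covered. Therefore

$$w(Z\cap J)\ge17\delta F\ge17\delta\,w(Z).$$

Summing over the doubling rounds gives Σ_{e∈Z} w(e)·log₂ q_e ≥ 17δT·w(Z). So some edge has q_e ≥ 2^{17δT}.

On the other hand, q(E) ≤ m(1+δ)^T ≤ m·2^{2δT}. Since δT ≥ ℓ > log₂ m, this is a contradiction. ∎

This proof is deterministic, so choosing Z in hindsight is valid against any adversary. The bound on q(E) also shows that importances have O(log m) bits.

**Lemma 8.** With high probability, no round is wasted.

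*Proof.* Condition on everything before a round. This fixes E, q, θ and w′. If the round takes all of E, then J is empty.

Otherwise, note that |P| ≤ k/δ. So the certificate involves at most 3k/δ vertices and O(k/δ) sets. There are only 2^{O(kℓ/δ)} such certificates, and each determines its set J.

The certificate actually returned covers H, so all N draws miss its set J. For a fixed certificate with q(J) > δ·q(E), this has probability at most e^{−δN} ≤ e^{−Kkℓ/δ}. By a union bound, the round is wasted with probability m^{−Ω(K)}.

There are m^{O(1)} rounds that are not wasted. A second union bound finishes the proof. ∎

**Proof of Theorem 2.** Lemmas 1 and 7 give correctness. By Lemma 8, we may assume that no round is wasted.

(a) We sample using a balanced tree of importances. Step 3 takes time Õ(m), using lowest common ancestors in the laminar family. The costs are as follows.

- A successful round at scale k costs Õ(k/δ³). There are at most m/k such rounds at each scale.
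- A doubling round costs Õ(m/δ). There are Õ(1/δ²) such rounds over all phases.
- Starting a phase costs Õ(m/δ). There are Õ(1/δ) phases.

The total is Õ(m/δ³) = Õ(m/ε³).

(b) With unit weights, at any scale either no edge is heavy or every edge is. In the first case the empty matching is a repair. In the second case w′ ≡ 1. So Fact E is needed only for unweighted graphs, and we replace it by the assumed exact algorithm.

One search of Edmonds' algorithm takes near-linear time [GT85]. It either shows that the returned matching P is not maximum, in which case we retry, or produces a Tutte–Berge set U. Put y = 1 on U, and z_B = 1 on each component B of H − U with at least two vertices. This certificate covers H, has value |P|, and involves at most 3|P| vertices.

Each of the three costs above now loses a factor 1/δ and gains a factor m^{o(1)}. The total is m^{1+o(1)}/ε². ∎

## 6. What remains open

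Theorem 1 determines the exponent of 1/ε for bipartite graphs, assuming OMv. We have not derandomized it or replaced its m^{o(1)} factor by a polylogarithm. For general graphs, a gap remains between the conditional lower bound of 1 on the exponent and the upper bounds of 2 and 3 in Theorem 2.
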